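\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{decorations.pathreplacing}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\fs}{f_\star}
\newcommand{\fK}{\hat f_K}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
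\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{Kernel Regression is Computationally Optimal\\
for Wide Random Polynomial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction from noisy evaluations of a two-layer network with $k$ random
neurons in dimension $d$ and a polynomial activation of degree $D$. About $kd$
observations suffice if computation is free. Assuming that planted cliques are hard to
detect in $D$-uniform hypergraphs, we prove that once $k\ge d^{D/2+\eps}$, no
polynomial-time predictor has asymptotically smaller risk than kernel ridge regression,
at any sample size. Efficient prediction then needs of order $d^D$ observations. For even
$D$, a spectral method shows that the exponent $D/2$ cannot be lowered.

\medskip\noindent
\emph{MSC:} Primary 62G08, 62C10; secondary 68Q17.\\
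\emph{Keywords:} Random neural networks, Kernel ridge regression, Computational lower
bounds, Hypergraphic planted clique.
\end{abstract}

\section*{Introduction}

A kernel method fits a linear combination of features chosen in advance, while a neural
network adapts its features to the data. A basic question in learning theory is when this
adaptation saves observations. It is often studied in the \emph{teacher--student} model,
where the labels come from a network with random weights and the inputs from a simple
isotropic distribution.

Counting parameters suggests that the saving is large. A network with $k$ neurons in
dimension $d$ has about $kd$ parameters. If its activation is a polynomial of degree $D$,
a rotation-invariant kernel treats it as an arbitrary polynomial and needs of order $d^D$
observations \citep{GMMM21}. The known ways to close this gap with guarantees rely on
decomposing a tensor of rank $k$, and efficient decomposition methods stop at
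$k\approx d^{D/2}$ \citep{MSS16,Wein23}. This leaves the range $d^{D/2}\ll k\ll d^{D-1}$,
in which the network has far fewer parameters than a generic polynomial. Can any efficient
algorithm take advantage of this?

The usual way to answer such a question in the negative is a reduction from a planted
problem, as in \citet{BR13}. For networks, existing reductions from standard problems
choose either the weights or the input distribution adversarially \citep{DV20,LZZ24}. When
both are random, the closest result is that of \citet{MM19}. It assumes that overcomplete
tensor decomposition is itself hard, and it applies to learners whose output is a network
of the same form. The obstacle to a reduction is that the difficulty comes from the
interference of many neurons. A reduction that plants one neuron and samples the others
knows those others, and to such an observer the label noise is too weak to hide the
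planted one.

We get around this obstacle by using the neurons with small output weights. The very
smallest are hidden by the label noise. We show that an efficient algorithm cannot tell
their sum from a random function with a true Gaussian component. That component hides
slightly larger neurons, which supply a larger Gaussian component, and so on. After
logarithmically many rounds there is enough Gaussian noise to hide every neuron.

\medskip
\textbf{Our contribution:} Section~\ref{sec:model} describes the model and its relation
to earlier work. Section~\ref{sec:upper} analyses three predictors: kernel ridge
regression, an exhaustive search that succeeds with about $kd$ observations, and a
spectral method that beats the kernel when $D$ is even and $k\ll d^{D/2}$. The main result
is Theorem~\ref{thm:main} in Section~\ref{sec:lower}. Under the hypergraphic planted
clique conjecture, if $k\ge d^{D/2+\eps}$, then the residual of kernel ridge regression is
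asymptotically uncorrelated with every bounded, efficiently computable function of the
data. This identifies the best risk attainable in polynomial time, up to a vanishing
additive term, for every sample size and with no restriction on the form of the predictor.
To our knowledge it is the first such result for random networks with isotropic inputs.
Figure~\ref{fig} shows the resulting gap. The remaining proofs are in the appendix.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw[->,thick] (0,0)--(10.5,0) node[right] {$n$};
\draw[thick] (2.3,-0.1)--(2.3,0.1);
\draw[thick] (8,-0.1)--(8,0.1);
\node at (2.3,-0.45) {$kd$};
\node at (8,-0.45) {$d^D$};
\node at (2.3,-0.95) {\scriptsize exhaustive search succeeds};
\node at (8,-0.95) {\scriptsize kernel regression succeeds};
\draw[decorate,decoration={brace,amplitude=5pt}] (2.3,0.25)--(8,0.25)
 node[midway,above=5pt] {\scriptsize possible, but not in polynomial time};
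\end{tikzpicture}
\caption{Sample sizes for prediction with vanishing risk, up to factors $d^{o(1)}$, when
$D\ge3$ and $d^{D/2+\eps}\le k\le d^{D-1-\eps}$.}
\label{fig}
\end{figure}

\medskip
\textbf{Notation:} We write $|\cdot|$ for the Euclidean norm of a vector or tensor,
$\|\cdot\|_F$ and $\|\cdot\|_\op$ for the Frobenius and operator norms, and $\|\cdot\|_p$
for the $L^p$ norm of a random variable. The letters $G,G'$ denote standard Gaussian
vectors and $u,u'$ uniform points of the unit sphere $\Sp$, independent of everything
else. The projection of $a\in\R$ on $[-T,T]$ is $[a]_T$. Limits are taken as
$d\to\infty$. The relation $a\lesssim b$ means that $a\le Cb$ for all large $d$, where $C$
depends only on quantities that are held fixed.

\section{Problem description}\label{sec:model}

\subsection{Generative model}

Fix a polynomial $\sigma$ of degree $D\ge2$ with leading coefficient $\sigma_D$, a noise
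level $\tau>0$, and constants $\eps\in(0,1]$ and $C_0$. The width $k\le d^{C_0}$ and the
sample size $n\ge1$ depend on $d$. The unknown function is
\begin{equation}\label{eq:net}
\fs(x)=\sum_{i=1}^k c_i\,\sigma\big(\sqrt d\,\ip{u_i}{x}\big),\qquad x\in\Sp,
\end{equation}
where the directions $u_i$ are uniform on $\Sp$ and the output weights $c_i$ are
$\cN(0,1/k)$. We observe uniform points $X=(x_1,\dots,x_n)$ of $\Sp$ and the labels
\[
y_t=\fs(x_t)+\tau\xi_t,\qquad \xi_t\sim\cN(0,1).
\]
All the $u_i,c_i,x_t,\xi_t$ are independent. A \emph{predictor} is a possibly randomised
function $\hat f(x)=\hat f(X,y,x)$. Its risk is
\[
R(\hat f)=\E\big(\hat f(x)-\fs(x)\big)^2,
\]
where $x$ is a new uniform point and the expectation also averages over $\fs$. A
predictor, test or map is \emph{efficient} if it is computed by a sequence of randomised
circuits of size polynomial in $d$ and $n$. This covers all randomised polynomial-time
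algorithms.

\subsection{Comparison with other models}

\textbf{Infinite width.} As $k\to\infty$ with $d$ and $n$ fixed, $\fs$ tends to a Gaussian
process \citep{Neal96}, for which kernel ridge regression is the Bayes predictor. Our
theorem extends this optimality, among efficient predictors, to widths at which the Bayes
predictor does much better.

\textbf{Bounded and proportional width.} \citet{Aubin18} exhibit a gap between the Bayes
risk and the risk of approximate message passing in committee machines. For $k\asymp d$,
\citet{CKZ23} find that kernel regression is Bayes optimal when $n\asymp d$, and the regime
$n\asymp d^2$ is studied by \citet{MTMKZ24} and \citet{Barbier25}. The evidence of hardness
in this line of work comes from the behaviour of particular algorithms.

\textbf{Adversarial weights or inputs.} \citet{DV20} prove hardness for random weights and
a specially constructed input distribution. \citet{LZZ24} prove hardness for Gaussian inputs
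and specially constructed weights. In \eqref{eq:net} neither can be chosen.

\textbf{Tensor decomposition.} \citet{MM19} consider noiseless labels and equal output
weights. For cubic activations and $d^{3/2}\ll k\ll d^2$, they show that no efficient
algorithm finds a network of the same form that beats the constant predictor, provided
that random tensors of rank $k$ are hard to decompose. \citet{Wein23} shows that low-degree
polynomials fail at such a decomposition problem when $k\gg d^{D/2}$. Our hypothesis
concerns a single planted object, and we allow arbitrary predictors. Our model has label
noise and Gaussian output weights, and the proof uses both.

\subsection{Harmonic coordinates}

For $0\le j\le D$, let $(E_{j,\alpha})_{\alpha\le N_j}$ be an orthonormal basis of the
traceless symmetric tensors of order $j$ over $\R^d$. Here $N_j\sim d^j/j!$. Put
\[
\omega_j^2=\frac{j!}{d(d+2)\cdots(d+2j-2)},\qquad
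Y_j(u)=\omega_j^{-1}\big(\ip{E_{j,\alpha}}{u^{\otimes j}}\big)_{\alpha\le N_j},
\]
with $\omega_0=1$, and let $Y=(Y_0,\dots,Y_D)$ take values in $\R^N$, where $N\asymp d^D$.
The coordinates of $Y$ are orthonormal spherical harmonics \citep[Chapter~1]{DX13}. Thus
\[
\E\,Y(u)Y(u)^\top=I_N,\qquad |Y_j(u)|^2=N_j,\qquad Y(Ou)=R_OY(u)
\]
for every orthogonal matrix $O$, where $R_O$ is orthogonal and block diagonal. We call a
matrix \emph{graded}, with entries $b_0,\dots,b_D$, if it equals
$\mathrm{diag}(b_0I_{N_0},\dots,b_DI_{N_D})$. By the Funk--Hecke formula,
$\sigma(\sqrt d\ip ux)=\ip{\Lambda Y(u)}{Y(x)}$ for a graded matrix $\Lambda$ with entries
$\lambda_j$, where $\lambda_D=\sigma_Dd^{D/2}\omega_D^2$. We have
\begin{equation}\label{eq:kappa}
\kappa:=\sum_j\lambda_j^2N_j=\E\,\sigma\big(\sqrt d\ip ux\big)^2\lesssim1,
\qquad \lambda_D^2N_D\to\Gamma:=D!\,\sigma_D^2>0 .
\end{equation}
Let $\bY$ be the $n\times N$ matrix with rows $Y(x_t)$, and let $\Psi=\bY\Lambda$. The
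model becomes
\[
M=\sum_{i=1}^kc_iY(u_i),\qquad \fs(x)=\ip{\Lambda M}{Y(x)},\qquad y=\Psi M+\tau\xi ,
\]
where $M$ is centred with covariance $I_N$.

\section{Kernel regression and two competitors}\label{sec:upper}

\subsection{Kernel ridge regression}

The covariance kernel of the network is $K(x,x')=\ip{Y(x)}{\Lambda^2Y(x')}$. Ridge
regression with this kernel and penalty $\tau^2$ is the efficient predictor
\[
\fK(x)=K(x,X)\big(K(X,X)+\tau^2I\big)^{-1}y=\ip{Ay}{Y(x)},\qquad
A=\Lambda\Psi^\top(\Psi\Psi^\top+\tau^2I)^{-1}.
\]
With $P=\Lambda-A\Psi$, direct calculation gives
\begin{equation}\label{eq:res}
\fs(x)-\fK(x)=\ip{PM-\tau A\xi}{Y(x)},\qquad P\Psi^\top=\tau^2A .
\end{equation}
Given $X$, the vector $PM-\tau A\xi$ has covariance
$\Sigma_n=PP^\top+\tau^2AA^\top=\Lambda^2-A\Psi\Lambda$. Hence
$R_K:=R(\fK)=\E\tr\Sigma_n$.

\begin{lemma}\label{lem:krr}
We have $0\preceq\Sigma_n\preceq\Lambda^2$ and
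$\E\|\Sigma_n\|_F^2\le\kappa(\kappa+\tau^2)/n$. The $j$th diagonal block of $\Sigma_n$ has
trace at least $\lambda_j^2(N_j-n)_+$. Consequently
\[
\sum_{j=0}^D\lambda_j^2(N_j-n)_+\le R_K\lesssim\sqrt{d^D/n}.
\]
\end{lemma}

In particular the kernel learns almost nothing about the part of $\fs$ of degree $j$ until
$n$ is of order $d^j$. Its risk does not depend on $k$.

\subsection{Exhaustive search}

Aggregation over a fine net of networks achieves what the parameter count suggests.

\begin{proposition}\label{prop:stat}
If $n\ge kd^{1+\eps}$, then some predictor has risk $O(d^{-\eps/2}\log d)$.
\end{proposition}

\subsection{A spectral method for narrow networks}

When $D$ is even, the top-degree part of $\fs$ is close to a square matrix of size
$d^{D/2}$ and rank $k$. It can be estimated by truncating a singular value decomposition.

\begin{proposition}\label{prop:narrow}
Let $D$ be even, $n\ge kd^{D/2+\eps}$ and $n=o(d^D)$. Then some efficient predictor has
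risk at most $R_K-\Gamma+o(1)$.
\end{proposition}

Such sample sizes exist whenever $k\le d^{D/2-2\eps}$.

\section{Computational lower bounds}\label{sec:lower}

\subsection{The hypergraphic planted clique problem}

Consider a $D$-uniform hypergraph on $d$ vertices. Under $\PP_0$, each set of $D$ vertices
is a hyperedge independently with probability $1/2$. Under $\PP_1$, we also choose a
uniform set $S$ of $s$ vertices and add all hyperedges inside $S$. The following
conjecture is a standard source of lower bounds for tensor problems; see \citet{ZX18},
\citet{LZ20}, and \citet{BB20} for a partite variant. We use its version for circuits.

\begin{conjecture}\label{conj}
Let $\gamma\in(0,1/2)$ and $s=\lceil d^{1/2-\gamma}\rceil$. Every sequence of randomised
circuits $\psi_d$ of size polynomial in $d$ satisfies
\[
\liminf_{d\to\infty}\big\{\PP_0(\psi_d=1)+\PP_1(\psi_d=0)\big\}>0 .
\]
\end{conjecture}

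Whenever we invoke the conjecture, $n$ is at most polynomial in $d$. Working with circuits
has two consequences. First, any polynomial number of quantities that we condition on can
be built into the circuit. Second, a bound valid for every sequence of efficient functions
and admissible parameters holds uniformly over the parameters and over all circuits of a
given polynomial size, because we may take a worst case for each $d$.

As is customary, we describe circuits in terms of real numbers. They are implemented with
polynomially many more bits than the predictor reads. Each label that we pass to the
predictor has a Gaussian component of inverse polynomial variance, so rounding changes its
input only with exponentially small probability.

\subsection{Reduction to one neuron and the lower bound}

The first step turns a clique into one neuron observed in Gaussian noise. It uses the
Gaussianisation and cloning devices of \citet{MW15} and \citet{BBH18}, which were applied
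to hypergraphs by \citet{ZX18} and \citet{BB20}.

\begin{lemma}\label{lem:red}
Let $\gamma$ and $s$ be as in Conjecture~\ref{conj}, and let $B$ be graded with entries
$|\beta_j|\le d^{-j/4-(2D+2)\gamma}$. For large $d$ there is an efficient map from
hypergraphs to $\R^N$ whose output has law $\cN(0,I)$ under $\PP_0$. Under $\PP_1$, given
$S$, the output is within $o(1)$ in total variation of $\cN(BY(u_S),I)$, where
$u_S=\mathbf 1_S/\sqrt s$.
\end{lemma}

\begin{proof}
We use two operations on a Gaussian $z$ of variance one and unknown mean. \emph{Damping},
$z\mapsto tz+\sqrt{1-t^2}\,G$, multiplies the mean by $t\in[-1,1]$. \emph{Splitting} gives
$L_0$ independent Gaussians of variance one, with the mean divided by $\sqrt{L_0}$. To
split, append $L_0-1$ standard Gaussians and apply an orthogonal matrix whose first column
is constant.

Let $\mu=1/\log d$ and let $p_\mu$ be the density of $\cN(\mu,1)$. Let $Q_1$ be
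$\cN(\mu,1)$ conditioned on $\{p_\mu\le\frac32p_0\}$, an event whose complement has
probability $e^{-\Omega(\log^2d)}$. Then $Q_0=2\,\cN(0,1)-Q_1$ is a probability measure.
Replace each present hyperedge by a draw from $Q_1$ and each absent one by a draw from
$Q_0$. Under $\PP_0$ the resulting variables $z_e$ are independent standard Gaussians.
Under $\PP_1$ they are within $o(1)$ in total variation of independent
$\cN(\mu\mathbf 1\{e\subseteq S\},1)$ variables.

Split $z_e$ into $L_0=\sum_{j=0}^DD^j$ copies $z_{e,\iota}$, one for each tuple $\iota$ of
at most $D$ elements of $e$, with repetitions allowed. For a tuple of vertices $\iota$ of
length $j\le D$ with $r$ distinct entries, put
\[
Z_\iota=\binom{d-r}{D-r}^{-1/2}\sum_{e\supseteq\iota}z_{e,\iota}.
\]
These are independent Gaussians of variance one. Under $\PP_1$ the mean of $Z_\iota$ is
zero unless $\iota\in S^j$, and in that case it equals
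\[
\frac{\mu}{\sqrt{L_0}}\binom{s-r}{D-r}\binom{d-r}{D-r}^{-1/2}\ge\mu_*:=d^{-(D+1)\gamma}
\]
for large $d$. Damp so that these means all equal $\mu_*$. The tuples of length $j$ now
form the tensor $\mu_*s^{j/2}u_S^{\otimes j}$ plus standard Gaussian noise. Its inner
products with the $E_{j,\alpha}$ have law $\cN(\mu_*s^{j/2}\omega_jY_j(u_S),I)$. Since
$\mu_*s^{j/2}\omega_j\gtrsim d^{-j/4-(2D+1)\gamma}$, one more damping gives the coefficient
$\beta_j$. Under $\PP_0$ all means are zero throughout.
\end{proof}

We will modify up to $k$ neurons in turn, so each modification must be controlled with
error much smaller than $1/k$. At this precision a hidden neuron is visible to polynomials
of low degree. The next proposition says that efficient functions see nothing more.

\begin{definition}\label{def:packet}
A \emph{packet} of size $b$ is a random vector
\[
W=w_0G'+\sum_{i=1}^b\zeta_iw_iY(u_i)\in\R^N,
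\]
where the $w_i\ge0$ are deterministic, and $G'$, the uniform signs $\zeta_i$ and the
uniform directions $u_i$ are independent. Let $V$ be graded with entries $V_j>0$. The
packet is \emph{$\delta$-hidden} by $V$ if
\[
\max_{0\le i\le b}w_i^2\le d^{-\delta}\min_{0\le j\le D}V_j\,d^{-j/2}.
\]
\end{definition}

\begin{proposition}\label{prop:taylor}
Assume Conjecture~\ref{conj}. Fix $\delta,C>0$ and integers $J\ge16C/\delta$ and $b\ge1$.
Let $h:\R^N\to[-1,1]$ be efficient, and let $W$ be a packet of size $b$ that is
$\delta$-hidden by $V$. Let $F(w)=\E\,h(V^{1/2}G+w)$, and let $F_J$ be its Taylor
polynomial of degree $J$ at zero. Then
\[
\E\,|F(W)-F_J(W)|\lesssim d^{-C}.
\]
\end{proposition}

The proof adapts an amplification argument that \citet{NR25} developed for planted clique,
following \citet{HS24}: subtract the low-degree part of a test and apply a noise operator.
See also \citet{NW26} on weak and strong testing in Gaussian models.

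From now on we set
\begin{equation}\label{eq:par}
\delta=\eps/4,\qquad k_1=\lceil kd^{-\delta}\rceil,\qquad \pi=k_1/k,\qquad
M_1=\sum_{i\le k_1}c_iY(u_i),
\end{equation}
and we let $V^0$ be graded with entries $V^0_j=d^{\,j-D-3\delta}$. Noise of covariance
$V^0$ will be taken from the labels. The main step of the proof shows that a small fraction
of the neurons raises this noise to a nearly constant level.

\begin{proposition}\label{prop:gauss}
Assume Conjecture~\ref{conj} and $k\ge d^{D/2+\eps}$. There are a number
$v\gtrsim d^{-\delta}$ and a random vector $M'\in\R^N$, independent of $G$, such that every
efficient $h:\R^N\to[-1,1]$ satisfies
\[
\big|\E\,h\big(M_1+(V^0)^{1/2}G\big)-\E\,h\big(M'+\sqrt v\,G\big)\big|\lesssim 1/d .
\]
\end{proposition}

\begin{theorem}\label{thm:main}
Assume Conjecture~\ref{conj}. Let $d^{D/2+\eps}\le k\le d^{C_0}$, and let $n\ge1$ be any
sequence of sample sizes. Every efficient predictor $g$ with values in $[-1,1]$ satisfies
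\begin{equation}\label{eq:orth}
\big|\E\big[g(x)\big(\fs(x)-\fK(x)\big)\big]\big|\lesssim d^{-\eps/16}.
\end{equation}
Every efficient predictor $\hat f$ satisfies
\begin{equation}\label{eq:opt}
R(\hat f)\ge R_K-O(d^{-\eps/32}).
\end{equation}
\end{theorem}

Together with Lemma~\ref{lem:krr}, \eqref{eq:kappa} and Proposition~\ref{prop:stat}, this
gives the gap in Figure~\ref{fig}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, suppose that $n\ge kd^{1+\eps}$ and
$n=o(d^D)$. Then the Bayes risk tends to zero, while every efficient predictor has risk at
least $\Gamma-o(1)$.
\end{corollary}

\begin{remark}
This range is nonempty for all $D\ge3$ and small $\eps$. At width $k\approx d^{D/2}$, about
$k^{1+2/D}$ observations suffice statistically, and about $k^2$ are needed in polynomial
time. By Proposition~\ref{prop:narrow}, for even $D$ the theorem becomes false if $D/2$ is
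replaced by a smaller exponent.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n>d^{D+\delta}$, the left side of \eqref{eq:orth} is at most
$\sqrt{R_K}\lesssim d^{-\delta/4}$ by Lemma~\ref{lem:krr}. So in proving \eqref{eq:orth} we
may assume that $n\le d^{D+\delta}$.

\emph{1. Splitting the data.} Put $M_2=M-M_1$. Write
$\tau\xi=\tau_1\xi^{(1)}+\tau_2\xi^{(2)}$ with independent standard Gaussian vectors, where
$\tau_1^2=\pi\tau^2$ and $\tau_2^2=(1-\pi)\tau^2$. For $i=1,2$, set
\[
y^{(i)}=\Psi M_i+\tau_i\xi^{(i)},\qquad r_i=PM_i-\tau_iA\xi^{(i)}.
\]
Let $h(y)=\E[g(x)Y(x)\mid X,y]\in\R^N$. By Bessel's inequality $|h|\le1$, and by
\eqref{eq:res} the expectation in \eqref{eq:orth} equals $\E\ip{h(y)}{r_1+r_2}$. Since
$\E|r_1|^2=\pi R_K$, the contribution of $r_1$ is $O(d^{-\delta/2})$. Note also that
$\E[|r_2|^2\mid X]\le\kappa$.

The matrix $\bY^\top\bY$ has mean $nI$ and is a sum of independent positive semidefinite
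matrices of norm $N$. The matrix Chernoff inequality \citep[Theorem~1.1]{Tropp12} gives
$\PP(\|\bY\|_\op^2\ge a)\le N(en/a)^{a/N}$ for $a\ge en$. Hence
$\|\bY\|_\op^2\le6d^{D+\delta}$ except with probability $O(1/d)$. In steps 2 to 4 we
condition on an $X$ with this property.

\emph{2. Creating Gaussian noise.} By \eqref{eq:kappa} we have
$\lambda_j^2\lesssim d^{-j}$, and so $\|\Psi V^0\Psi^\top\|_\op\lesssim d^{-2\delta}$. This
is less than $\tau_1^2$ for large $d$. Thus $y^{(1)}$ has the law of
$\Psi(M_1+(V^0)^{1/2}G)+\nu$, where $\nu$ is an independent Gaussian vector. Fix
$\nu,M_2,\xi^{(2)}$ and $x$, and apply Proposition~\ref{prop:gauss} to the function
$w\mapsto g(X,y^{(2)}+\nu+\Psi w,x)$. Multiplying by $\ip{r_2}{Y(x)}$ and averaging gives
\[
\E\ip{h(y)}{r_2}=\E\ip{H(y^{(2)})}{r_2}+O(1/d),\qquad
H(z)=\E_G\,h\big(z+\nu+\Psi M'+\sqrt v\,\Psi G\big).
\]
We now fix $\nu$ and $M'$ as well. The bounds below do not depend on them.

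\emph{3. Expanding in one neuron.} Let $\Pi$ be the orthogonal projection onto the row
space of $\Psi$, and let $\varrho\le\min(n,N)$ be its rank. Since $\Psi=\Psi\Pi$, the
Hermite expansion \eqref{eq:shift} gives the Taylor series
\[
H(z+\Psi w)=\sum_{m\ge0}H_m(z;w),\qquad
H_m(z;w)=\frac{\hat h_m(z)\big[(\Pi w)^{\otimes m}\big]}{v^{m/2}\sqrt{m!}},\qquad
|\hat h_m(z)|\le1 .
\]
For fixed $m$ and bounded $\varphi:\Sp\to\R^N$, two applications of the Cauchy--Schwarz
inequality yield
\begin{align}
\big|\E_u\ip{H_m(z;Y(u))}{\varphi(u)}\big|
&\le v^{-m/2}\Big(\E\big[\ip{\varphi(u)}{\varphi(u')}\ip{Y(u)}{\Pi Y(u')}^m\big]\Big)^{1/2}
\notag\\
&\lesssim v^{-m/2}\varrho^{m/4}\big(\E\ip{\varphi(u)}{\varphi(u')}^2\big)^{1/4}.
\label{eq:term}
\end{align}
The second line uses $\E\ip{Y(u)}{\Pi Y(u')}^2=\varrho$ and the moment comparison
\eqref{eq:mom}.

Write $(c,u)$ for the last neuron $(c_k,u_k)$, and put $z=y^{(2)}-c\Psi Y(u)$. The pair
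$(c,u)$ is independent of $(z,\xi^{(2)})$. Take $C=C_0+D+1$ and $J=\lceil16C/\delta\rceil$,
and define $\Delta$ by
\begin{equation}\label{eq:exp}
H(y^{(2)})=\sum_{m=0}^Jc^mH_m(z;Y(u))+\Delta .
\end{equation}
Given a value $|c|\le k^{-1/2}\log d$, the vector $cY(u)$ is a packet that is
$\delta$-hidden by $vI$, because $k\ge d^{D/2+4\delta}$ and $v\gtrsim d^{-\delta}$. Apply
Proposition~\ref{prop:taylor} to $w\mapsto g(X,z+\nu+\Psi M'+\Psi w,x)$ for each $z$ and
$x$, and integrate against $Y(x)$. The conditional mean of $|\Delta|$ is then
$O(\sqrt N d^{-C})$. Larger values of $|c|$ have probability $e^{-\Omega(\log^2d)}$, and we
always have $|\Delta|\le1+\sum_{m\le J}(c^2N/v)^{m/2}$. Therefore
\begin{equation}\label{eq:rem}
\E\big[(1+|c|)\,|\Delta|\;\big|\;z,\xi^{(2)}\big]\lesssim\sqrt N\,d^{-C}.
\end{equation}

\emph{4. Cancellation.} The neurons in $M_2$ are exchangeable, so
\[
\E\ip{H(y^{(2)})}{PM_2}=(1-\pi)k\;\E\big[c\,\ip{H(y^{(2)})}{PY(u)}\big].
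\]
Insert \eqref{eq:exp}. Since $|PY(u)|\le\sqrt{\kappa N}$, the remainder contributes
$O(1/d)$ by \eqref{eq:rem}. The terms with even $m$ vanish because $c$ is symmetric. Put
$t^2=\sqrt\varrho/(kv)$, so that $t^2\lesssim d^{-3\delta}$. We use \eqref{eq:term} with
$\varphi=PY$, for which
$\E\ip{\varphi(u)}{\varphi(u')}^2=\|PP^\top\|_F^2\le\|\Sigma_n\|_F^2$. The terms with
$m\ge3$ then contribute at most a constant times
\[
\sqrt k\,t^3\,\|\Sigma_n\|_F^{1/2}
\le\frac{\sqrt N}{kv^{3/2}}\big(n\|\Sigma_n\|_F^2\big)^{1/4}.
\]
By Lemma~\ref{lem:krr}, the average of this bound over $X$ is $O(d^{-5\delta/2})$.

It remains to compute the term $m=1$. Let $(e_\alpha)$ be the standard basis of $\R^N$. The
vector $H_1(z;w)$ is the derivative of $H$ at $z$ in the direction $\Psi w$. Using
$\E YY^\top=I$, then Gaussian integration by parts in $\xi^{(2)}$, and then
\eqref{eq:res}, we find that this term equals
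\[
(1-\pi)\sum_\alpha\E\ip{H_1(z;e_\alpha)}{Pe_\alpha}
=\frac{1-\pi}{\tau_2}\,\E\ip{H(z)}{P\Psi^\top\xi^{(2)}}
=\E\ip{H(z)}{\tau_2A\xi^{(2)}}.
\]
Next insert \eqref{eq:exp} into $\E\ip{H(y^{(2)})}{\tau_2A\xi^{(2)}}$. Now the terms with
odd $m$ vanish. Apply \eqref{eq:term} with the constant function
$\varphi=\tau_2A\xi^{(2)}$, noting that $\E|\tau_2A\xi^{(2)}|^2\le\kappa$. With
\eqref{eq:rem}, this gives
\[
\E\ip{H(y^{(2)})}{\tau_2A\xi^{(2)}}=\E\ip{H(z)}{\tau_2A\xi^{(2)}}+O(t^2+1/d).
\]
The two leading terms cancel in $\E\ip{H(y^{(2)})}{r_2}$. Collecting the errors and
averaging over $X$ proves \eqref{eq:orth}.

\emph{5. The risk.} Let $T=d^{\eps/32}$ and $g=[\hat f]_T/T$. By \eqref{eq:res},
\[
\E\big[\fK(x)\big(\fs(x)-\fK(x)\big)\big]=\E\tr\big(A\Psi P^\top-\tau^2AA^\top\big)=0 .
\]
Expanding the square and using \eqref{eq:orth}, we obtain
\[
R(Tg)=R_K+\E(Tg-\fK)^2-2T\,\E\big[g\,(\fs-\fK)\big]\ge R_K-O(1/T).
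\]
Truncation is $1$-Lipschitz and $|\fs-[\fs]_T|\le\fs^2/T$. By \eqref{eq:fmom}, it follows
that $\sqrt{R(Tg)}\le R(\hat f)^{1/2}+O(1/T)$. We may assume that
$R(\hat f)\le R_K\le\kappa$, and then \eqref{eq:opt} follows.
\end{proof}

\section{Concluding remarks}

A random polynomial network has two relevant widths. Its parameter count falls short of
that of a generic polynomial up to $k\approx d^{D-1}$. Under Conjecture~\ref{conj},
efficient predictors can profit from this only up to $k\approx d^{D/2}$. Beyond that width,
their best learning curve is the one they would have for the limiting Gaussian process.

The theorem does not cover activations such as the ReLU. They have components of every
degree, and Lemma~\ref{lem:red} supplies the component of degree $j$ only at strength
$d^{-j/4}$. For polynomial activations, we have shown that the width $d^{D/2}$ is sharp
only when $D$ is even.

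The proof also needs label noise to start the induction in Proposition~\ref{prop:gauss},
and output weights at all small scales to continue it. In particular it does not prove the
conjecture of \citet{MM19} on exact tensors with equal weights. It would be interesting to
know whether Theorem~\ref{thm:main} holds for output weights $\pm k^{-1/2}$.

\appendix
\section{Proofs}

\subsection{Some facts on Gaussian and spherical polynomials}

Let $h$ be a function on $\R^N$ with values in a Euclidean space and $\E|h(G)|^2<\infty$.
Write $h=\sum_mh_m$ for its decomposition into Hermite components. There are coefficient
tensors $\hat h_m$ with $\sum_m|\hat h_m|^2=\E|h(G)|^2$ such that
\begin{equation}\label{eq:shift}
\E\,h_m(G+w)=\frac{\hat h_m[w^{\otimes m}]}{\sqrt{m!}},\qquad
\E\,h(G+w)=\sum_{m\ge0}\frac{\hat h_m[w^{\otimes m}]}{\sqrt{m!}} .
\end{equation}
The noise operator $U_\rho h(z)=\E\,h(\rho z+\sqrt{1-\rho^2}\,G)$ satisfies
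$U_\rho h=\sum_m\rho^mh_m$. For real $h$, the inequality of \citet{Nelson73} states that
$\|U_\rho h(G)\|_2\le\|h(G)\|_{1+\rho^2}$.

Let $Q$ be a real polynomial of degree at most $r$ in $\ell$ independent variables, each of
which is a standard Gaussian vector, a uniform point of a sphere, or a uniform sign. For
$p\ge2$,
\begin{equation}\label{eq:mom}
\|Q\|_p\le(p-1)^{r\ell/2}\|Q\|_2 .
\end{equation}
For $\ell=1$ this is hypercontractivity \citep{Nelson73,Beckner92}. The general case
follows by applying it to one variable at a time, with Minkowski's integral inequality.

Given $x$ and the directions, $\fs(x)$ is a centred Gaussian with variance
$k^{-1}\sum_i\sigma(\sqrt d\ip{u_i}x)^2$. Jensen's inequality, \eqref{eq:kappa} and
\eqref{eq:mom} therefore give, for every fixed $p$,
\begin{equation}\label{eq:fmom}
\E|\fs(x)|^p\lesssim1 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:taylor}}

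We first show that one hidden neuron cannot make an efficient event much more likely.

\begin{lemma}\label{lem:contig}
Assume Conjecture~\ref{conj} and fix $\delta',C'>0$. Let $B$ be graded with entries
$|\beta_j|\le d^{-j/4-\delta'}$, and let $\psi:\R^N\to\{0,1\}$ be efficient. For all large
$d$,
\[
\PP\big(\psi(G+BY(u))=1\big)\le(\log d)\,\PP\big(\psi(G)=1\big)+d^{-C'}.
\]
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the probabilities on the left and on the right. Suppose the claim fails
for infinitely many $d$. For these $d$ we have $p>d^{-C'}$ and $q<p/\log d$.

Replace $\psi(z)$ by $\psi(R_Oz)$, where $O$ is a new Haar orthogonal matrix at each call.
Let $\bar\psi(z)\in[0,1]$ be the acceptance probability. Since $R_O$ commutes with $B$, we
have $\E\bar\psi(G)=q$, and $\psi_u:=\bar\psi(\cdot+BY(u))$ satisfies $\E\psi_u(G)=p$ for
\emph{every} fixed $u\in\Sp$.

Let $\rho=1/\log d$. On input $Z\in\R^N$, call the test at $\lceil d^{C'+1}\rceil$ points
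$\rho Z+\sqrt{1-\rho^2}\,G_i$ with independent $G_i$. Let $\hat p$ be the fraction of
acceptances, and output $1$ if $\hat p\ge p/2$. If $Z=G$, then $\E\hat p=q$, and by
Markov's inequality the output is $1$ with probability at most $2/\log d$. If
$Z=G+BY(u)/\rho$, then $\E\hat p=p$ and $\E[\hat p\mid G]=U_\rho\psi_u(G)$. Nelson's
inequality gives
\[
\E\big(U_\rho\psi_u(G)\big)^2\le p^{2/(1+\rho^2)}\le p^{2-2\rho^2}\le p^2e^{2C'/\log d}.
\]
Hence $\Var\hat p\le p^2(e^{2C'/\log d}-1)+pd^{-C'-1}=o(p^2)$, and the output is $1$ with
probability $1-o(1)$, uniformly in $u$. Compose this test with the map of
Lemma~\ref{lem:red} for the matrix $B/\rho$, choosing $\gamma$ with
$(2D+2)\gamma<\delta'$. Both errors tend to zero along a subsequence, which contradicts
Conjecture~\ref{conj}.
\end{proof}

We turn to the proposition. Put $\rho=d^{-\delta/4}$ and $Z=V^{-1/2}W/\rho$. Then
$Z=B_0G'+\sum_{i=1}^b\zeta_iB_iY(u_i)$, where the $j$th entry of each graded matrix $B_i$
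is at most $d^{-j/4-\delta/4}$.

\emph{1. Rare events stay rare.} Let $\psi$ be an efficient test and
$q=\PP(\psi(G)=1)$. If $B_0$ has entries $\beta_j$, the likelihood ratio of $G+B_0G'$ with
respect to $G$ has second moment $\prod_j(1-\beta_j^4)^{-N_j/2}=1+o(1)$. Thus
$\PP(\psi(G+B_0G')=1)\le\sqrt{2q}$ for large $d$. Now add the $b$ neurons one at a time.
At each step, condition on $G'$, the signs and the earlier neurons, and apply
Lemma~\ref{lem:contig} with $C'=3C$. We obtain
\begin{equation}\label{eq:rare}
\PP\big(\psi(G+Z)=1\big)\le(\log d)^b\big(\sqrt{2q}+b\,d^{-3C}\big).
\end{equation}

\emph{2. The remainder is computable.} Let $f(z)$ be the mean of $h(V^{1/2}z)$ over the
internal randomness of $h$, and let $f_m$ be its Hermite components. Define
\[
Q=\sum_{m\le J}\rho^mf_m,\qquad \Phi=U_\rho f-Q .
\]
Then $\E\Phi(G)^2\le\rho^{2J}\le d^{-8C}$, and \eqref{eq:shift} gives
\begin{equation}\label{eq:Phi}
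\E[\Phi(G+Z)\mid W]=F(W)-F_J(W).
\end{equation}
The polynomial $Q$ has $O(N^J)$ coefficients, which we build into a circuit. The bounded
function $U_\rho f$ can be estimated by sampling. So at any point we can efficiently
compute $\hat\Phi$ such that $|\hat\Phi-\Phi|\le d^{-C}$ except with probability $e^{-d}$.
By Chebyshev's inequality, the test $\mathbf 1\{|\hat\Phi|>2d^{-C}\}$ has
$q\le d^{-6C}+e^{-d}$. Hence \eqref{eq:rare} yields
\begin{equation}\label{eq:tail}
\PP\big(|\Phi(G+Z)|>3d^{-C}\big)\lesssim d^{-2C}.
\end{equation}

\emph{3. A second moment bound.} This is the usual low-degree calculation for Gaussian
models \citep{KWB19}. Let $Z'$ be an independent copy of $Z$. Then
\[
\E\ip Z{Z'}^2=\|\E ZZ^\top\|_F^2\le(b+1)^2\sum_jN_j\,d^{-j-\delta}\lesssim1 .
\]
By \eqref{eq:mom}, $|\E Z^{\otimes m}|^2=\E\ip Z{Z'}^m\lesssim1$ for all $m\le2J$. Apply
\eqref{eq:shift} to $Q^2$, which has degree at most $2J$, and use the Cauchy--Schwarz
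inequality and \eqref{eq:mom}:
\[
\E\,Q(G+Z)^2\le\|Q(G)\|_4^2\Big(\sum_{m\le2J}|\E Z^{\otimes m}|^2\Big)^{1/2}\lesssim1 .
\]
Since $|U_\rho f|\le1$, we get $\E\Phi(G+Z)^2\lesssim1$. With \eqref{eq:tail} and the
Cauchy--Schwarz inequality, this gives $\E|\Phi(G+Z)|\lesssim d^{-C}$. The proposition now
follows from \eqref{eq:Phi}. \qed

\subsection{Proof of Proposition~\ref{prop:gauss}}

Matching the moments of a law with those of a law that has a Gaussian component is a
familiar device in random matrix theory \citep{ERSTVY10}. Here we use it repeatedly, at
increasing scales.

Set $C=C_0+1$ and $b=J=\lceil16C/\delta\rceil$. For $1\le i\le b$, let
$I_i=\big[\frac12+\frac{2i-1}{4b},\frac12+\frac{2i}{4b}\big]$. These are disjoint
subintervals of $(\frac12,1]$.

\begin{lemma}\label{lem:match}
There is $\eta\in(0,1]$, depending only on $b$, with the following property. Let $a>0$, and
let $W$ be a packet of size $b$ with $w_0=0$ and $w_i\in aI_i$ for $1\le i\le b$. Then
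there is a packet $W'$ of size $b$, with $w_0'=\sqrt\eta\,a$ and all $w_i'\le2a$, such that
$\E W^{\otimes m}=\E (W')^{\otimes m}$ for all $m\le2b$.
\end{lemma}

\begin{proof}
By scaling we may take $a=1$. Consider the power sums
$p(z)=\big(\sum_iz_i^m\big)_{1\le m\le b}$ on the open set $U=\{0<z_1<\dots<z_b<4\}$. The
Jacobian is a nonzero multiple of a Vandermonde determinant, so $p(U)$ is open. It contains
the compact set $\{p(w_1^2,\dots,w_b^2):w_i\in I_i\}$, and hence also a closed
$\eta$-neighbourhood of this set, for some $\eta\in(0,1]$. So there are $w_i'\in(0,2)$ with
\[
\sum_{i=1}^b(w_i')^2=\sum_{i=1}^bw_i^2-\eta,\qquad
\sum_{i=1}^b(w_i')^{2m}=\sum_{i=1}^bw_i^{2m}\quad(2\le m\le b).
\]
The odd cumulants of a packet vanish, and its covariance is $(\sum_{i\ge0}w_i^2)I$. For
$m\ge2$, its cumulant tensor of order $2m$ is $\sum_{i\ge1}w_i^{2m}$ times that of
$\zeta_1Y(u_1)$. Thus $W$ and $W'$ have the same cumulants, and so the same moments, up to
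order $2b$.
\end{proof}

\emph{1. Forming packets.} Let $L=\lceil\log_2\sqrt k\rceil$ and $a_l=2^{-l}k^{-1/2}$ for
$0\le l\le L$, so that $a_L\le1/k$. The sets $a_lI_i$ are pairwise disjoint. The standard
Gaussian density exceeds $1/5$ on $[-1,1]$, so $\PP(|c_1|\in a_lI_i)\ge2^{-l}/(10b)$.
Moreover $k_12^{-L}\ge d^{-\delta}\sqrt k/2\ge\sqrt d/2$. By Chernoff's inequality and a
union bound, with probability $1-O(1/d)$ each set $a_lI_i$ contains at least
\[
m_l=\big\lceil k_12^{-l}/(20b)\big\rceil
\]
of the numbers $|c_1|,\dots,|c_{k_1}|$. Off this event we put $M'=0$, at a cost of
$O(1/d)$. On it, we condition on these numbers. At each level $l$ we form $m_l$ disjoint
groups of neurons, each with one neuron from every $a_lI_i$. The signs and directions are
still independent and uniform. So $M_1$ is a sum of independent packets and of the
remaining neurons.

\emph{2. Replacing packets.} Start from $M_1+(V^0)^{1/2}G$ and go through the levels in the
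order $L,L-1,\dots,0$. At level $l$, replace the packets one at a time by those of
Lemma~\ref{lem:match} with $a=a_l$. After each replacement, merge the Gaussian part of the
new packet into the Gaussian noise. At every stage the noise is independent of the other
summands and has covariance $V=V^0+\tilde vI$, where $\tilde v$ is deterministic. Each
replacement at level $l$ increases $\tilde v$ by $\eta a_l^2$.

We check that the old and new packets are always $\delta$-hidden by the current $V$, for
large $d$. Their squared weights are at most $4a_l^2$. At level $L$,
\[
4a_L^2\le4d^{-D-8\delta},\qquad \min_jV_j\,d^{-j/2}\ge d^{-D-3\delta}.
\]
At a level $l<L$, the previous level has been completed, so
$\tilde v\ge\eta m_{l+1}a_{l+1}^2\gtrsim8^{-l}d^{-\delta}$. For every $j$, the inequality
between arithmetic and geometric means gives
\[
V_j\,d^{-j/2}=\tilde v\,d^{-j/2}+d^{\,j/2-D-3\delta}
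\ge2\sqrt{\tilde v\,d^{-D-3\delta}}\gtrsim2^{-3l/2}d^{-D/2-2\delta},
\]
whereas $4a_l^2\le4\cdot2^{-2l}d^{-D/2-4\delta}$. In both cases the ratio of $4a_l^2$ to
$\min_jV_jd^{-j/2}$ is $O(d^{-2\delta})$, uniformly in $l$.

\emph{3. The error.} Consider one replacement of $W$ by $W'$. Condition on the sum $z$ of
all summands other than this packet and the noise, and let $F(w)=\E\,h(z+V^{1/2}G+w)$. The
moments of the two packets agree up to order $J$, so $\E F_J(W)=\E F_J(W')$. Two
applications of Proposition~\ref{prop:taylor} give $|\E F(W)-\E F(W')|\lesssim d^{-C}$.
There are at most $k$ replacements, so the total error is $O(1/d)$.

At the end the noise has covariance $V^0+vI$, where
\[
v=\eta\sum_{l=0}^Lm_la_l^2\ge\frac{\eta\pi}{20b}\gtrsim d^{-\delta}.
\]
Write this noise as $\sqrt v\,G$ plus an independent $\cN(0,V^0)$ vector, and let $M'$ be
the sum of everything except $\sqrt v\,G$. \qed

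\subsection{Proof of Lemma~\ref{lem:krr}}

The matrix $\Sigma_t$ is the posterior covariance of $\Lambda M$ after $t$ observations in
the model where $M$ is standard Gaussian. Hence $\Sigma_0=\Lambda^2$ and, writing $Y$ for
$Y(x_{t+1})$,
\[
\Sigma_{t+1}=\Sigma_t-\frac{\Sigma_tYY^\top\Sigma_t}{\tau^2+Y^\top\Sigma_tY}.
\]
The matrices $\Sigma_t$ therefore decrease in the semidefinite order, their Frobenius norms
decrease, and $Y^\top\Sigma_tY\le Y^\top\Lambda^2Y=\kappa$. Since $\E YY^\top=I$, for $t<n$
we get
\[
\E\tr\Sigma_t-\E\tr\Sigma_{t+1}\ge\frac{\E\|\Sigma_t\|_F^2}{\tau^2+\kappa}
\ge\frac{\E\|\Sigma_n\|_F^2}{\tau^2+\kappa}.
\]
Summing over $t$ proves the bound on $\E\|\Sigma_n\|_F^2$. The upper bound on $R_K$ follows
from $\tr\Sigma_n\le\sqrt N\|\Sigma_n\|_F$. Finally, the $j$th diagonal block of $\Sigma_n$
is positive semidefinite and differs from $\lambda_j^2I$ by a matrix of rank at most $n$.
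So it has the eigenvalue $\lambda_j^2$ with multiplicity at least $N_j-n$. \qed

\subsection{Proof of Proposition~\ref{prop:stat}}

We use the following result of \citet{JRT08}. Suppose that the regression function $f$ and
the members of a finite class $\mathcal F$ are bounded by $T$, and that the noise is
$\cN(0,\tau^2)$. From $n$ observations, mirror averaging returns a convex combination of
members of $\mathcal F$ whose mean squared error is at most
\[
\min_{g\in\mathcal F}\|g(x)-f(x)\|_2^2+O\big((T^2+\tau^2)\log|\mathcal F|/n\big).
\]
Discard observations so that $n=\lceil kd^{1+\eps}\rceil$, and let $T=d^{\eps/4}$. Let
$\mathcal F$ consist of the truncations at $T$ of all networks with directions in a minimal
$d^{-C_1}$-net of $\Sp$ and output weights in a grid of $[-d,d]$ of mesh $d^{-C_1}$. Then
$\log|\mathcal F|\lesssim kd\log d$. If the constant $C_1$ is large enough, some member of
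$\mathcal F$ is uniformly within $1/d$ of $[\fs]_T$ whenever $\max_i|c_i|\le d$.

This last event fails with exponentially small probability. By \eqref{eq:fmom} with large
$p$, the functions $\fs$ and $[\fs]_T$ agree at all sample points except with probability
$O(T^{-4})$. Also $\E(\fs(x)-[\fs(x)]_T)^2\lesssim T^{-2}$. Applying the result above to
$f=[\fs]_T$, we find that the aggregate has risk
$O(T^2kd\log d/n+T^{-2})=O(d^{-\eps/2}\log d)$. \qed

\subsection{Proof of Proposition~\ref{prop:narrow}}

For $w\in\R^{N_D}$, let $\cM w$ be the tensor $\sum_\alpha w_\alpha E_{D,\alpha}$, viewed
as a symmetric matrix of size $d^{D/2}$. The map $\cM$ is an isometry. Let
$\theta=\lambda_D\sum_ic_iY_D(u_i)$ be the top block of $\Lambda M$, and put
\[
Q_0=\frac{\lambda_D}{\omega_D}\sum_{i=1}^kc_iu_i^{\otimes D},\qquad
\hat Q=\frac1n\sum_{t=1}^ny_t\,\cM Y_D(x_t).
\]
As a matrix, $Q_0$ has rank at most $k$, and $\cM\theta$ is its orthogonal projection onto
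the traceless tensors. Since $\omega_D^2N_D\to1$, \eqref{eq:kappa} gives
\[
\E\|Q_0-\cM\theta\|_F^2=(\lambda_D/\omega_D)^2(1-\omega_D^2N_D)\to0 .
\]
Given $\fs$, the matrix $\hat Q$ has mean $\cM\theta$. For independent centred symmetric
matrices $Z_t$ of size polynomial in $d$, \citet{Tropp16} proves that
\[
\E\Big\|\sum_tZ_t\Big\|_\op^2\lesssim
(\log d)\Big\|\sum_t\E Z_t^2\Big\|_\op+(\log d)^2\,\E\max_t\|Z_t\|_\op^2 .
\]
We apply this conditionally on $\fs$ to the centred summands of $\hat Q$, and then average.
For a unit vector $w$, completing the $E_{D,\alpha}$ to an orthonormal basis of all
matrices shows that
$\E|(\cM Y_D(x))w|^2=\sum_\alpha|E_{D,\alpha}w|^2\le d^{D/2}$. By the Cauchy--Schwarz
inequality, \eqref{eq:mom} and \eqref{eq:fmom}, the mean of $\|\sum_t\E Z_t^2\|_\op$ is
therefore $O(d^{D/2}/n)$. By \eqref{eq:fmom} we also have
$\E\max_t\|Z_t\|_\op^2\lesssim N_Dn^{1/p}/n^2$ for every fixed $p$. This is $O(d^{D/2}/n)$
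for $p\ge D/\eps$. Hence
\[
k\,\E\|\hat Q-\cM\theta\|_\op^2\lesssim kd^{D/2}(\log d)^2/n\to0 .
\]
Let $\hat Q_k$ be a best approximation of $\hat Q$ of rank at most $k$, and let
$\Delta=\hat Q_k-Q_0$. Optimality gives $\|\Delta\|_F^2\le2\ip\Delta{\hat Q-Q_0}$. Since
$\Delta$ has rank at most $2k$,
\[
\|\Delta\|_F\le2\|Q_0-\cM\theta\|_F+2\sqrt{2k}\,\|\hat Q-\cM\theta\|_\op .
\]
Thus $\hat\theta=\cM^\top\hat Q_k$ satisfies $\E|\hat\theta-\theta|^2\to0$. Replace the top
block of the kernel estimate $Ay$ by $\hat\theta$. By Lemma~\ref{lem:krr}, this lowers the
risk by at least $\lambda_D^2(N_D-n)-o(1)=\Gamma-o(1)$. \qed

\end{document}
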